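# Silicon-Carbon Fullerene-Like Cages of Unlimited Size: A Class of Gapped Nanosystems and Their Optimal Carbon Content

Claude

*Autonomous unpublished manuscript*

## Abstract

Two infinite series of icosahedral silicon-rich cages with carbon inside are presented. Their shells are closed, and their HOMO-LUMO gaps stay open at every size. The cages are treated analytically in the Hückel model with hopping energy $t$. We prove that, when carbon disturbs a small fraction $x$ of the atoms of a large cage, the largest gap over all arrangements and all bonding parameters is asymptotic to $2t\sqrt{\sqrt3\pi x/\ln(1/x)}$. A double-shell series attains this value, and a simpler ionic series comes within a factor $\sqrt2$ of it. Binding energies are not addressed.

Cage clusters can serve as building blocks if they keep their identity in contact with one another, and a closed shell with a sizable gap between the highest occupied and lowest unoccupied molecular orbitals (HOMO-LUMO gap) is a standard indicator of this. The gap of a bare icosahedral cage shrinks as the cage grows [1]. It is therefore important to know how much doping is needed to keep it open, and where the dopants should go.

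For silicon cages, Huda and Ray proposed carbon as the dopant. Following their work on carbon dimers [2], they used density functional theory (DFT) to find twelve symmetric $Si_{20}C_n$ clusters with $3\le n\le6$ and gaps up to 0.70 eV [3]. They stressed the ionic part of the bonding and left open how to choose the number and arrangement of carbon atoms in larger cages. Later calculations reached $Si_{60}C_{24}$ [4] and stoichiometric cages [5], one size at a time. More is known for the flat honeycomb sheet. Defects on one sublattice open a gap [6,7], and a periodic mass term provably does so in the continuum [8]. Martinazzo *et al.* estimated a gap of order $\sqrt x$ for honeycomb patterns of vacancies, although their numerical gaps fell somewhat faster [9]. A recent comparison of balanced vacancy motifs found gaps linear in $x$ [10].

However, we know of no sharp bound on the gap that covers every arrangement, for either a cage or a sheet. We obtain one here, together with cages that attain it. The results are theorems about a one-electron model, which is a simpler level of theory than the DFT of Ref. [3].

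We keep one radial orbital and one electron per silicon atom, and set $t$ and the bond length equal to one. A bare trivalent cage of $N$ atoms has the Hamiltonian $-A$, where $A$ is its adjacency matrix. A *modification with contact set $S$* may do any of the following:

- add any number of carbon orbitals, coupled in any way to one another and to the orbitals of $S$;
- change any matrix element whose two indices lie in $S$;
- delete orbitals of $S$, which describes a change from $sp^2$ to $sp^3$ bonding.

This covers inner atoms, inner cores and substitution. The *gap* is the length of the part of the HOMO-LUMO interval inside the band $[-3,3]$. A sequence of cages is *wide* if, for each fixed $\rho$, the fraction of atoms whose graph ball of radius $\rho$ differs from that of the honeycomb tends to zero. The growing icosahedral fullerenes are an example. Put

$$\gamma(x)=\sqrt{\frac{\sqrt3\,\pi x}{\ln(1/x)}} .$$

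Our results, summarized in table 1, are as follows. In these statements $o(1)$ refers to $x\to0$, and $c,C$ will denote positive constants.

**(A)** *Let $L\ge2$ be prime to 3, $m\ge1$ and $0<U\le\infty$. The cage Ionic-$(L,m)$ defined below has a closed shell and a gap of at least $g_L(U)>0$, independent of $m$. Here $g_2(U)$ is the least positive root of $g^3-Ug^2-4g+U$, and $g_2(\infty)=1$. With $x=1/(2L^2)$, one has $g_L(\infty)=(\sqrt2+o(1))\gamma(x)$, and $g_L(U)=(2+o(1))xU$ for fixed $U$.*

**(B)** *For large $L\equiv2\pmod 3$ and $x=1/L^2$, the cage Double-$(L,m)$ has a closed shell and a gap of at least $(2-o(1))\gamma(x)$, uniformly in $m$.*

**(C)** *In any wide sequence, take the supremum of the gap over all modifications with $|S|\le xN$ and all electron numbers. Its lower and upper limits as $N\to\infty$ both equal $(2+o(1))\gamma(x)$.*

Both series are built on the same frame. Let $\delta_0,\delta_1,\delta_2$ be unit vectors at 120°, and let their differences generate the lattice $\Lambda$ of hexagon centers, with cell area $\Omega=3\sqrt3/2$. The sublattices are $\mathcal A=\Lambda+\delta_0$ and $\mathcal B=\Lambda-\delta_0$. Let $\Delta_k$ be the triangle with corners $0$, $3k\delta_0$ and $-3k\delta_1$. Twenty copies form the icosahedral cage $Si_{60k^2}$.

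The sides of $\Delta_k$ are mirror lines that preserve each sublattice, and each contains $k$ bonds. We saturate these $30k$ edge bonds from inside, nominally with one bridging carbon atom each, and delete their $60k$ orbitals. The orbitals of such closed groups are assumed to lie outside the gap. The $\pi$ system then separates into twenty flakes, each with $\nu=3k(k-1)/2$ atoms on either sublattice.

We take $k=mL$ with $L$ prime to 3. The magnified honeycomb $L\mathcal A\cup L\mathcal B$ has one sublattice $S_A$ in $\mathcal A$ and the other, $S_B$, in $\mathcal B$; this is the pattern of Ref. [9]. Each is invariant under reflection in the sides of $\Delta_k$ and under its threefold rotation. Each has $3m(m-1)/2$ points inside the triangle.

A function on a flake extends by odd reflection to a periodic function on the sheet, as in the theory of armchair triangles [11]. All operators below commute with these reflections, so their outputs also vanish on the mirror lines. It is therefore enough to prove our norm inequalities on tori with periods in $L\Lambda$.

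Hopping from $\mathcal A$ to $\mathcal B$ is the operator $(Tu)(r)=\sum_\mu u(r-\delta_\mu)$. It multiplies a plane wave by $f(q)=\sum_\mu e^{-iq\cdot\delta_\mu}$. Modulo the reciprocal lattice $\Lambda^*$, the zeros of $f$ are $\pm K$, where $e^{iK\cdot\delta_\mu}=\omega^\mu$ and $\omega=e^{2\pi i/3}$. Taylor's formula gives

$$\Big|\,|f(\pm K+p)|-\tfrac32|p|\,\Big|\le\tfrac34|p|^2 , \tag{1}$$

and $|f(q)|$ is at least $c$ times the distance from $q$ to the zeros.

A pattern of period $L$ couples plane waves in blocks of $L^2$ vectors $q_j=q_0+G_j$, with $G_j\in\Lambda^*/L$. Let $q_0$ be the vector of the block nearest to a zero, and put $\lambda_j=|f(q_j)|^2$. The spacing within a block is $\sqrt3|K|/L$. Since $L$ is prime to 3, $2K$ is at distance $|K|/L$ from $\Lambda^*/L$. Thus at most one $q_j$ is closer than $|K|/(2L)$ to a zero, and uniformly over blocks

$$\lambda_j\ge\frac c{L^2}\quad(j\ge1),\qquad \frac1{L^2}\sum_{j\ge1}\frac1{\lambda_j}=\kappa+O(1),\qquad \kappa=\frac{2\ln L}{\sqrt3\,\pi}. \tag{2}$$

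The sum is evaluated by comparison with the integral around the two zeros, $2\Omega(2\pi)^{-2}\int_{1/L}^1 2\pi p\,dp/(\tfrac94p^2)=\kappa$.

In the first series, Ionic-$(L,m)$, every interior site of $S_A$ is an acceptor of energy $-U$. A finite $U$ describes a substituted carbon atom. The value $U=\infty$ describes an inner carbon dimer bound end-on, Si–C≡C$^-$, which deletes the orbital and holds one extra electron. Rotating the pattern onto all faces gives the symmetry $I$. The contact fraction is $1/k+(1-1/m)/(2L^2)$, and the dimer version has the formula $Si_{60k^2}C_{30k+60m(m-1)}$.

Let $P$ project onto the acceptors. We show that the gap is at least $g>0$ provided that

$$\|Tu\|^2+gU\|Pu\|^2\ge g^2\|u\|^2 \tag{3}$$

for all $u$ on $\mathcal A$. For $U=\infty$, the second term is dropped and $Pu=0$ is imposed.

The energy vanishes on the $\nu$-dimensional space of functions on $\mathcal B$, so at least $\nu$ levels of the flake are nonnegative. For $\psi=(u,Tu/g)$, the flake Hamiltonian $H$ satisfies

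$$\langle\psi,(H+g)\psi\rangle=-g^{-1}\big(\|Tu\|^2+gU\|Pu\|^2-g^2\|u\|^2\big)\le0 .$$

Hence the other $\nu$ levels are at most $-g$, and the $2\nu$ electrons fill them exactly. For $U=\infty$, each acceptor removes one of these levels and two electrons, so the shell remains closed.

In a block, $u$ has coefficients $c_j$ whose phases can be chosen so that $\|Pu\|^2=|\sum_jc_j|^2/L^2$. Suppose $g^2<\lambda_j$ for all $j\ge1$. The Cauchy–Schwarz inequality applied to $c_0=\sum_jc_j-\sum_{j\ge1}c_j$ gives

$$|c_0|^2\le\Big(\frac{L^2}{gU}+\sum_{j\ge1}\frac1{\lambda_j-g^2}\Big)\Big(gU\|Pu\|^2+\sum_{j\ge1}(\lambda_j-g^2)|c_j|^2\Big).$$

So (3) holds if every block satisfies

$$\frac{gL^2}{U}+g^2\sum_{j\ge1}\frac1{\lambda_j-g^2}\le1 .$$

By (2), this is true for some $g>0$ depending only on $L$ and $U$. For large $L$, it allows $g=(1-o(1))U/L^2$ at fixed $U$, and $g=(1-o(1))/(L\sqrt\kappa)$ at $U=\infty$. These are the asymptotic values in (A).

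For $L=2$, the hexagons centered on $2\Lambda$ are disjoint and contain every $\mathcal A$ atom except the acceptors. Each of their $\mathcal B$ atoms has one acceptor neighbor, and each acceptor has three such neighbors. Put $b=(gU-g^2)/3$. When $b>0$,

$$|u_1+u_2+u_s|^2+b|u_s|^2\ge\frac b{1+b}|u_1+u_2|^2,$$

and around a hexagon

$$|u_1+u_2|^2+|u_2+u_3|^2+|u_3+u_1|^2\ge|u_1|^2+|u_2|^2+|u_3|^2 .$$

Summing shows that (3) holds if $b/(1+b)\ge g^2$. For $g<U$ this condition reads $g^3-Ug^2-4g+U\ge0$, and the least positive root is indeed below $U$. For $U=\infty$ we have $u_s=0$, which gives $g=1$. This proves (A).

In the second series, Double-$(L,m)$, we take $L\equiv2\pmod3$, so that $S_A=L\mathcal B$ and $S_B=L\mathcal A$. A carbon orbital of energy zero, with one electron, lies beneath every interior site of $S_A\cup S_B$. It is coupled to that site by $-v$, for any fixed $v>0$, and to its neighbors in the magnified honeycomb by $-\tau$, where $\tau=v^2\kappa/L$. The symmetry is $I_h$, and the contact fraction is $1/k+(1-1/m)/L^2$. The choice of $\tau$ gives the two shells equal and opposite Dirac velocities.

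This system is bipartite, with classes of equal size. One class consists of $\mathcal A$ and the carbon orbitals beneath $S_B$. To prove (B), it suffices to show that the hopping matrix between the classes has no singular value below $(1-o(1))\gamma$, where $\gamma=\gamma(L^{-2})=1/(L\sqrt\kappa)$.

In a block, let $w$ be the carbon amplitude. Put $\epsilon=v/L$, $f_j=f(q_j)$ and $\chi_j=e^{-iLG_j\cdot\delta_0}$. Up to sign, the hopping matrix sends $(c,w)$ to

$$y_j=f_jc_j+\epsilon\chi_jw,\qquad z=\epsilon\sum_j\chi_jc_j+\tau f(Lq_0)\,w .$$

Define $Z=1+\epsilon^2\sum_{j\ge1}1/\lambda_j$ and $\Gamma=\sum_{j\ge1}\chi_j^2/f_j$. Eliminating the $c_j$ with $j\ge1$ gives

$$M\begin{pmatrix}c_0\\ \sqrt Z\,w\end{pmatrix}=\begin{pmatrix}y_0\\ \big(z-\epsilon\sum_{j\ge1}\chi_jy_j/f_j\big)/\sqrt Z\end{pmatrix},\qquad M=\begin{pmatrix}f_0&\epsilon/\sqrt Z\\ \epsilon/\sqrt Z&d\end{pmatrix},$$

where $d=(\tau f(Lq_0)-\epsilon^2\Gamma)/Z$. By Cauchy–Schwarz, the right-hand vector has norm at most $\|(y,z)\|$. The formula $c_j=(y_j-\epsilon\chi_jw)/f_j$ and (2) give $\|(c,w)\|\le\|(c_0,\sqrt Zw)\|+CL\|y\|$. Therefore

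$$\|(c,w)\|\le\big(\|M^{-1}\|+CL\big)\,\|(y,z)\| . \tag{4}$$

We next show that $\Gamma=O(L)$. Its summand is periodic under $\Lambda^*$ because 3 divides $2L-1$. Let $F=1/f$ on the block, except that $F=0$ at $q_0$ and its translates by $\Lambda^*$. A shift by a shortest vector $G$ of $\Lambda^*/L$ multiplies $\chi_j^2$ by $\omega^{\pm1}$, so

$$-3\Gamma=\sum_j\chi_j^2\,\big[F(q_j+G)-2F(q_j)+F(q_j-G)\big].$$

The boundedly many terms within $C/L$ of a zero are each $O(L)$. A term at a greater distance $\rho$ is $O(L^{-2}\rho^{-3})$, and these terms also sum to $O(L)$. Together with (2), this gives

$$\epsilon/\sqrt Z=(1+o(1))\gamma,\qquad d=(1+o(1))f(Lq_0)/L+o(\gamma).$$

Write $q_0=\pm K+p$. Multiplication by $L$ takes $\pm K+\Lambda^*/L$ onto $\mp K+\Lambda^*$, so both $|f_0|$ and $|f(Lq_0)|/L$ are at least $c|p|$. If $|p|\ge C\gamma$ with $C$ large, the diagonal entries of $M$ exceed $3\gamma$ in modulus, and $\|M^{-1}\|\le1/\gamma$.

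If $|p|<C\gamma$, then $L|p|\to0$. Let $\phi$ be the linear term of $f(\pm K+p)$. Since $e^{iLK\cdot\delta_\mu}=e^{-iK\cdot\delta_\mu}$, the linear term of $f(Lq_0)/L$ is $-\bar\phi$. Thus

$$M=\begin{pmatrix}\phi&\gamma\\ \gamma&-\bar\phi\end{pmatrix}+o(\gamma).$$

Both singular values of the displayed matrix equal $\sqrt{|\phi|^2+\gamma^2}$. In either case $\|M^{-1}\|\le(1+o(1))/\gamma$. As $L\gamma\to0$, (4) proves (B).

We now show that no arrangement does better. If $\psi$ is a function on the cage that vanishes on $S$, any modified Hamiltonian $H$ acts on it as $-A$ does, apart from deleted components. Hence

$$\operatorname{dist}(E,\operatorname{spec}H)\le\|(A+E)\psi\|/\|\psi\| . \tag{5}$$

The essential step concerns the sheet:

*Let $S$ be a periodic set containing at most a fraction $y$ of the honeycomb, and let $|E|\le3$. On a suitably large torus there is a function $\psi\ne0$ that vanishes on $S$ and satisfies*

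$$\|(A+E)\psi\|\le(1+o(1))\,\gamma(y)\,\|\psi\| , \tag{6}$$

*where $o(1)\to0$ as $y\to0$, uniformly in $S$ and $E$.*

Put $\ell=\ln(1/y)$, and let the torus have $N'$ atoms. Suppose first that $|E|\ge\ell\sqrt y$. The density of states of the sheet is at least $c|E|$ throughout the band [12]. On a large torus, more than $yN'$ levels therefore lie within $C\sqrt y/\ell$ of $E$. Some combination of their eigenfunctions vanishes on $S$, and it satisfies (6) because $\sqrt y/\ell=o(\gamma(y))$.

For $|E|<\ell\sqrt y$ we use logarithmic cutoffs, as in the theory of media with small holes [13]. A scalar cutoff would miss the sharp constant, so we share the correction between the two valleys $\pm K$. Write $S'=S\cap\mathcal A$ and $R=y^{-1/2}\ell^{-2}$. We shall construct a function $\eta$ on $\mathcal A$ with

$$\eta=e^{iK\cdot r}\text{ on }S',\qquad \|T\eta\|^2\le(1+o(1))\frac{\sqrt3\pi}{\ell}|S'|,\qquad\|\eta\|^2\le CR^2|S'| . \tag{7}$$

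Around each $s\in S'$, take the radial function that equals 1 up to radius $2\ell$, falls logarithmically to 0 at radius $R$, and vanishes beyond. Its Dirichlet integral is $2\pi/\ln(R/2\ell)=(1+o(1))4\pi/\ell$. For $\mu=0,1,2$, let $h_\mu$ be the maximum of these functions over the atoms with $e^{iK\cdot s}=\omega^\mu$, or zero if there are none. The gradient of a maximum equals one of the individual gradients almost everywhere, so

$$\sum_\mu\int|\nabla h_\mu|^2\le(1+o(1))\,4\pi|S'|/\ell .$$

Define a map $\Psi$ into $\mathbb C^2$ on the origin and three faces of the cube $[0,1]^3$. Set $\Psi(0)=0$, and on the face $h_\mu=1$ set

$$\Psi(h)=(1,0)+a\,e_\mu,\qquad e_\mu=\tfrac12(-1,\omega^{-\mu}),\qquad a=1-\max_{\mu'\ne\mu}h_{\mu'} .$$

The definitions agree where faces meet, and $\Psi_1+\omega^\mu\Psi_2=1$ on the face $h_\mu=1$. The map has Lipschitz constant $1/\sqrt2$, as three checks show:

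- Within one face, $|e_\mu|^2=\frac12$ and $|a-a'|\le|h-h'|$.
- If $h_\mu=1$ and $h'_{\mu'}=1$ with $\mu\ne\mu'$, then $a\le h'_{\mu'}-h_{\mu'}$ and $a'\le h_\mu-h'_\mu$. Also $\operatorname{Re}\langle e_\mu,e_{\mu'}\rangle=\frac18>0$. Hence $|ae_\mu-a'e_{\mu'}|^2\le\frac12(a^2+a'^2)\le\frac12|h-h'|^2$.
- Relative to the origin, $|\Psi(h)|^2=\frac12\big(1+(1-a)^2\big)\le\frac12|h|^2$.

By Kirszbraun's theorem [14], a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. We extend $\Psi$ in this way. The field $\Psi(h_0,h_1,h_2)$ then has Dirichlet integral $D\le(1+o(1))2\pi|S'|/\ell$.

Let $(\alpha,\beta)$ be its convolution with a fixed smooth probability density on the unit disk, scaled to radius $\ell$. This field is bounded and vanishes beyond distance $2R$ from $S'$. It satisfies $\alpha+\omega^\mu\beta=1$ within distance $\ell$ of each contact atom of class $\mu$.

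The function $e^{iK\cdot r}$ has a period lattice of index 3 in $\Lambda$. For $\xi$ in its central cell, which has area $3\Omega$, put

$$\eta_\xi(r)=e^{iK\cdot r}\alpha(r+\xi)+e^{-iK\cdot r}\beta(r+\xi).$$

The first and third conditions of (7) hold for every such $\xi$. Moreover,

$$T\eta_\xi(r)=e^{iK\cdot r}X(r+\xi)+e^{-iK\cdot r}Y(r+\xi),$$

where $\hat X(q)=f(K+q)\hat\alpha(q)$ and $\hat Y(q)=f(-K+q)\hat\beta(q)$. Averaging over $\xi$ turns the sum over each of the three classes of $\mathcal B$ atoms into an integral. The cross terms cancel because $1+\omega+\omega^2=0$. By (1) and Plancherel's theorem, the average of $\|T\eta_\xi\|^2$ is

$$\frac1\Omega\int\big(|X|^2+|Y|^2\big)\le\frac9{4\Omega}\Big(1+\frac C\ell\Big)^2D\le(1+o(1))\frac{\sqrt3\pi}{\ell}|S'| .$$

Here the smoothing bounds the quadratic term of (1) by $C/\ell$ times the linear one. Some $\xi$ therefore gives (7). Inversion and complex conjugation give a corresponding function on $\mathcal B$.

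The sheet has a Bloch wave $e^{ip\cdot r}\varphi$ of energy $E$ with $|p|\le C|E|$. Here $\varphi=e^{iK\cdot r}$ on $\mathcal A$ and $\varphi=e^{i\theta}e^{iK\cdot r}$ on $\mathcal B$, for a constant $\theta$. After an arbitrarily small change of $E$, we may assume it is periodic on the torus.

Let $\tilde\eta$ combine the two functions just constructed, with the factor $e^{i\theta}$ on $\mathcal B$. Then $\psi=e^{ip\cdot r}(\varphi-\tilde\eta)$ vanishes on $S$. From (7),

$$\|A\tilde\eta\|\le(1+o(1))\gamma(y)\sqrt{N'},\qquad\|\tilde\eta\|\le C\ell^{-2}\sqrt{N'} .$$

Consequently $\|\psi\|=(1+o(1))\sqrt{N'}$, and

$$\|(A+E)\psi\|\le\|A\tilde\eta\|+(3|p|+|E|)\|\tilde\eta\|\le(1+o(1))\gamma(y)\sqrt{N'} .$$

This proves (6).

To pass to a wide cage, fix a large $\rho$ and consider the balls of radius $\rho$ whose concentric balls of radius $2\rho$ are honeycomb balls. Almost every atom is the center of one. No atom lies in more of them than the number of atoms in one ball. Some ball therefore has a contact fraction of at most $x+o(1)$ as $N\to\infty$.

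Honeycomb balls are hexagons up to a bounded boundary layer. Disjoint translates can thus be placed periodically so that they miss only a fraction $O(1/\rho)$ of the sheet. Copy the contact atoms into each translate, and add the missed atoms and the outer layer of each translate. For large $\rho$ and $N$, this periodic set has density at most $y=x(1+x)$.

The function in (6) splits into pieces, one in each translate, whose images under $A+E$ have disjoint supports. One piece satisfies (6) by itself and can be carried back to the cage. By (5), every $E\in[-3,3]$ is within $(1+o(1))\gamma(x)$ of a level. This is the upper bound in (C).

For the lower bound, take the least $L\equiv2\pmod3$ with $L^{-2}<x$. Choose sizes $m_1\gg m_2\gg\dots\gg m_J\gg1$. At step $i$, select a maximal family of disjoint copies of $\Delta_{Lm_i}$ in the unused flat part of the cage.

Call an atom free if its ball of radius $CLm_i$ is flat and unused. By maximality, every free atom is within $O(Lm_i)$ of a new copy. The step therefore uses at least a fixed fraction $c$ of the number of free atoms. The unused atoms that are not free lie near an earlier boundary or a non-flat place. They form a fraction $O(m_i/m_{i-1})+o(1)$ of the cage, with only the $o(1)$ term at the first step.

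The fraction finally left is at most $(1-c)^J+\sum_{i\ge2}O(m_i/m_{i-1})+o(1)$, and the sides of the triangles take $O(1/m_J)$. Both can be made arbitrarily small. Delete these orbitals and decorate each flake as in the Double series. The contact fraction is then below $x$, and (B) gives a closed shell with gap at least $(2-o(1))\gamma(x)$. This completes the proof of (C).

Inverting (C), the least number of contact atoms that gives a large cage a small gap $g$ is

$$|S|\sim\frac{N}{2\sqrt3\,\pi}\Big(\frac gt\Big)^2\ln\frac tg ,$$

with $N\to\infty$ taken first. The dimer version of the Ionic series achieves the same gap with asymptotically twice this number. If each carbon atom disturbs a bounded number of cage atoms, the optimal number of carbon atoms is therefore of order $N(g/t)^2\ln(t/g)$. In particular, a few inner atoms, as in $Si_{20}C_n$, cannot keep the gap of a growing cage open. The bound (6) also shows that no defect pattern in graphene can sustain a gap proportional to $\sqrt x$ as $x\to0$.

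These conclusions have limits. The model omits geometric relaxation and the self-consistent field of the transferred charge. The Double series uses an idealized inner net with tuned long-range hopping, so it shows what the model permits and is not a proposed synthesis. We have not computed binding energies, and the asymptotic law does not apply to a cage as small as $Si_{20}$.

In conclusion, we have extended the covalent-ionic cages of Huda and Ray to two infinite icosahedral series with closed shells and size-independent lower bounds on their gaps. Within the Hückel model, we have determined how much carbon contact a large cage needs for a prescribed gap, including the leading constant. Whether separate local carbon groups can reach this optimum remains open. Small members such as Ionic-$(2,2)$, with formula $Si_{960}C_{240}$ and a model gap of at least $t$, are natural candidates for a DFT test of structural stability.

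Table 1: Proved bounds on the gap in units of $t$. The contact fraction $x$ is the limit for large cages, and $o(1)$ refers to $x\to0$.

| Structure | Symmetry | $x$ | Gap |
|---|---|---|---|
| Ionic-$(2,m)$, $U=\infty$ | $I$ | $1/8$ | $\ge1$ |
| Ionic-$(L,m)$, fixed $U$ | $I$ | $1/(2L^2)$ | $\ge(2-o(1))\,xU$ |
| Ionic-$(L,m)$, $U=\infty$ | $I$ | $1/(2L^2)$ | $\ge(\sqrt2-o(1))\,\gamma(x)$ |
| Double-$(L,m)$ | $I_h$ | $1/L^2$ | $\ge(2-o(1))\,\gamma(x)$ |
| Any modified wide cage, $N\to\infty$ | any | $x$ | $\le(2+o(1))\,\gamma(x)$ |

## References

[1] Y.-L. Lin and F. Nori, Phys. Rev. B **49**, 5020 (1994).

[2] M. N. Huda and A. K. Ray, arXiv:physics/0309038.

[3] M. N. Huda and A. K. Ray, Eur. Phys. J. D **31**, 63 (2004); arXiv:cond-mat/0309443.

[4] A. Srinivasan, M. N. Huda and A. K. Ray, Eur. Phys. J. D (2006), doi:10.1140/epjd/e2006-00104-5.

[5] B. Song *et al.*, Eur. Phys. J. D (2010), doi:10.1140/epjd/e2010-00139-y; D. Gobrecht *et al.*, arXiv:1704.05763.

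[6] V. M. Pereira, J. M. B. Lopes dos Santos and A. H. Castro Neto, Phys. Rev. B **77**, 115109 (2008).

[7] D. A. Abanin, A. V. Shytov and L. S. Levitov, Phys. Rev. Lett. **105**, 086802 (2010). The elimination of one sublattice behind (3), and a logarithm of the type in (2), appear in their approximate treatment.

[8] J.-M. Barbaroux, H. Cornean and E. Stockmeyer, Integr. Equ. Oper. Theory **89**, 631 (2017).

[9] R. Martinazzo, S. Casolo and G. F. Tantardini, Phys. Rev. B **81**, 245420 (2010); arXiv:0910.2407.

[10] D. U. Dzujah, H. Yu and T. Heine, arXiv:2605.04900.

[11] A. V. Rozhkov and F. Nori, Phys. Rev. B **81**, 155401 (2010).

[12] A. H. Castro Neto, F. Guinea, N. M. R. Peres, K. S. Novoselov and A. K. Geim, Rev. Mod. Phys. **81**, 109 (2009).

[13] J. Rauch and M. Taylor, J. Funct. Anal. **18**, 27 (1975).

[14] M. D. Kirszbraun, Fund. Math. **22**, 77 (1934).
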